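\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\def\CC{\mathbb{C}}
\def\cG{\mathcal{G}}
\def\tr{\mathrm{tr}}
\def\Tr{\mathrm{Tr}}
\def\ee{\varepsilon}

\title{Spectra of large block matrices\\ from the law of large numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The channel matrix of a MIMO system with intersymbol interference consists of a few Gaussian blocks that recur in a fixed pattern. Rashidi Far, Oraby, Bryc and Speicher showed that the limiting spectra of such block matrices are governed by a quadratic matrix equation. This paper gives a short proof of their theorem, first for square blocks and then for rectangular blocks. Deleting one row and one column from every block gives a recursion for a corner of the resolvent. Unitary invariance and the polarization identity show that this recursion halves the error, up to a term that vanishes by the ordinary law of large numbers. The proof uses no pairings, no free probability, no integration by parts, and no variance or concentration bound for the resolvent. The same recursion gives almost sure convergence.
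\end{abstract}

\section{Introduction}

The capacity of a wireless channel with many antennas is a function of the singular values of its channel matrix $H$. When consecutive symbols interfere, the same random blocks appear at several places in $H$. For two taps and a frame of length two, one is led to the eigenvalues of
$$
X=\begin{bmatrix}0&H\\H^*&0\end{bmatrix},\qquad
H=\begin{bmatrix}A&B&0\\0&A&B\end{bmatrix},
$$
with large independent Gaussian matrices $A$ and $B$. Rashidi Far, Oraby, Bryc and Speicher \cite{ROBS} found the limiting eigenvalue distribution for any selfadjoint $d\times d$ pattern of correlated Gaussian blocks. Its Cauchy transform is a trace of the solution of a $d\times d$ matrix equation $z\cG=I_d+\eta(\cG)\cG$.

Several routes to this result are known. Shlyakhtenko \cite{Shl} treated band matrices by operator-valued free probability. The authors of \cite{ROBS} indicate how their theorem follows from that theory \cite{Voi,Spe}, and they also prove it by computing moments. Haagerup and Thorbj{\o}rnsen \cite{HT} reach the same equation by Gaussian integration by parts and the Poincar\'e inequality. Pastur \cite{Pas} describes scalar versions of this method, and Banna and C\'ebron \cite{BC} combine it with the Lindeberg method. Another classical route goes through the Schur complement and the concentration of quadratic forms; see Girko \cite{Gir} and the accounts in \cite{AGZ,Erd}. The equation itself was studied further by Helton, Rashidi Far and Speicher \cite{HRS}.

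Our proof also starts from the Schur complement, which expresses a corner of the resolvent through terms $u^*Sv$. Here $u$ and $v$ are deleted columns and $S$ is a block of the resolvent of the remaining matrix. The customary step is to fix $S$ and show that $u^*Sv$ concentrates around a trace. We fix $u$ and $v$ instead. If the law of a random matrix $S$ is invariant under unitary conjugation, polarization gives
$$
E|u^*Sv|\le(|u|^2+|v|^2)\,E|S_{11}|.
$$
Applied to the resolvent minus its proposed limit, this bounds the error in one corner directly by the error in the next corner. No fluctuation is left to estimate.

The ingredients have precedents. Rotating a deleted Gaussian column to a coordinate vector is the idea behind Trotter's proof of the semicircle law \cite{Tro}, which is the closest earlier argument known to us. Reading the Schur complement as a recursion in the matrix size is the cavity method; see, for example, \cite{BP}. Bordenave and Lelarge \cite{BL} use a contraction for resolvent recursions on trees far from the real axis. The contraction that solves the equation near infinity is noted in \cite{ROBS}, and continuation from large $\Im z$ is standard \cite{Pas}. Our contribution is to close the recursion for block matrices by the inequality above.

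Section~\ref{sec:pre} collects the notation and the standard facts that we use. The theorems are stated in Section~\ref{sec:statements} and proved in Section~\ref{sec:proof}. Section~\ref{sec:discussion} looks at the case $d=1$, compares the proof with earlier ones, and adds almost sure convergence. Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
\begin{tabbing}
xxxxxxxxxx\=\kill
$\CC^+$\> the open upper half plane\\
$M_d(\CC)$\> the complex $d\times d$ matrices, with identity $I_d$\\
$\Tr$, $\tr_d$\> the trace, and the normalized trace $\frac1d\Tr$ on $M_d(\CC)$\\
$|u|$\> the Euclidean norm of a vector\\
$\|D\|$\> the operator norm; $\max_{i,j}|D_{ij}|\le\|D\|\le\sum_{i,j}|D_{ij}|$\\
$S^{(i,j)}$\> the block of $S$ in position $(i,j)$
\end{tabbing}

\subsection{Gaussian block matrices}
A \emph{Gaussian block matrix} is a selfadjoint matrix $Y=(A^{(i,j)})_{i,j=1}^d$, with blocks $A^{(i,j)}=(a^{(i,j)}_{rp})$ of size $N_i\times N_j$, whose entries have centered, jointly Gaussian real and imaginary parts and satisfy
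\begin{equation}\label{eq:cov}
E\bigl[a^{(i,j)}_{rp}a^{(k,l)}_{qs}\bigr]=\frac1n\,\delta_{rs}\delta_{pq}\,\sigma(i,j;k,l).
\end{equation}
We call $\sigma$ the covariance function and $n$ the normalization. Any $\sigma$ for which such matrices exist is allowed. Since $\overline{a^{(i,j)}_{rp}}=a^{(j,i)}_{pr}$, formula \eqref{eq:cov} determines the law of $Y$. It also shows that the groups of entries belonging to different unordered pairs $\{r,p\}$ are independent.

List the first index of every block before all other indices. Then
\begin{equation}\label{eq:split}
Y=\begin{bmatrix}x&V^*\\V&Y'\end{bmatrix},\qquad
x=\bigl(a^{(i,j)}_{11}\bigr)_{i,j=1}^d,\qquad V=(v_{ki})_{k,i=1}^d,
\end{equation}
where the vector $v_{ki}$ is the first column of $A^{(k,i)}$ without its top entry. We need three consequences of \eqref{eq:cov}.

\begin{enumerate}
\item[(a)] \emph{Independence.} $Y'$ is a Gaussian block matrix with the same $\sigma$ and $n$, and it is independent of $(x,V)$.

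\item[(b)] \emph{Invariance.} Let $U=U_1\oplus\dots\oplus U_d$ be unitary, with $U_i=U_l$ and $U_j=U_k$ whenever $\sigma(i,j;k,l)\ne0$. Then $UYU^*$ has the law of $Y$. Indeed, conjugation replaces $\delta_{rs}\delta_{pq}$ in \eqref{eq:cov} by $(U_iU_l^*)_{rs}(U_kU_j^*)_{qp}$.

\item[(c)] \emph{Law of large numbers.} If $n\to\infty$ with $N_k=N_l$ and $N_k/n\to\alpha_k>0$, then
$$
v_{ki}^*v_{lj}=\sum_{p=2}^{N_k}a^{(i,k)}_{1p}a^{(l,j)}_{p1}\longrightarrow\alpha_k\,\sigma(i,k;l,j)\qquad\text{in }L^1.
$$
Indeed, the summands multiplied by $n$ are i.i.d.\ with mean $\sigma(i,k;l,j)$, and their law does not depend on $n$.
\end{enumerate}

\subsection{Cauchy transform and convergence}
The Cauchy transform of a probability measure $\mu$ on $\mathbb R$ is $G_\mu(z)=\int(z-t)^{-1}d\mu(t)$, $z\in\CC^+$. For a selfadjoint random $n\times n$ matrix $X$, the averaged eigenvalue distribution has Cauchy transform $E\,\tr_n(z-X)^{-1}$, and $\|(z-X)^{-1}\|\le1/\Im z$. We use two classical theorems.

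\emph{Vitali's theorem.} If a locally bounded sequence of analytic functions on $\CC^+$ converges on a set with an accumulation point in $\CC^+$, then it converges everywhere on $\CC^+$ to an analytic function.

\emph{Continuity theorem} \cite{GH}. If $\mu_n$ are probability measures, $G_{\mu_n}\to G$ pointwise on $\CC^+$, and $iy\,G(iy)\to1$ as $y\to\infty$, then $G=G_\mu$ for a probability measure $\mu$, and $\mu_n\to\mu$ weakly.

\section{Statement of the Theorems}\label{sec:statements}

The following are the two main theorems of \cite{ROBS}. As in that paper, they concern the averaged eigenvalue distribution. Proposition~\ref{prop:as} gives the almost sure version of both.

\subsection{Square blocks}

\begin{notation}
The covariance mapping $\eta:M_d(\CC)\to M_d(\CC)$ is given by
$$
[\eta(D)]_{ij}=\frac1d\sum_{k,l=1}^d\sigma(i,k;l,j)\,D_{kl}.
$$
\end{notation}

\begin{theorem}\label{thm:square}
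Fix $d$ and $\sigma$, and let $X_N$ be the Gaussian block matrix with $N\times N$ blocks and normalization $n=dN$. There is exactly one analytic function $\cG:\CC^+\to M_d(\CC)$ such that
\begin{equation}\label{eq:infinity}
\lim_{|z|\to\infty,\ z\in\CC^+}z\cG(z)=I_d
\end{equation}
and
\begin{equation}\label{eq:main}
z\cG(z)=I_d+\eta(\cG(z))\,\cG(z)\qquad(z\in\CC^+).
\end{equation}
As $N\to\infty$, the averaged eigenvalue distribution of $X_N$ converges weakly to a probability measure with Cauchy transform $\tr_d\,\cG$.
\end{theorem}

\subsection{Rectangular blocks}

\begin{notation}
Let $\alpha_1,\dots,\alpha_d>0$ have sum $1$, and suppose that $\sigma(i,j;k,l)\neq0$ only if $\alpha_i=\alpha_l$ and $\alpha_j=\alpha_k$. Let $M_\alpha(\CC)$ be the unital algebra of those $D\in M_d(\CC)$ with $D_{ij}=0$ whenever $\alpha_i\ne\alpha_j$. Define $\eta_\alpha:M_\alpha(\CC)\to M_\alpha(\CC)$ and $\tr_\alpha:M_\alpha(\CC)\to\CC$ by
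$$
[\eta_\alpha(D)]_{ij}=\sum_{k,l=1}^d\alpha_k\,\sigma(i,k;l,j)\,D_{kl},\qquad
\tr_\alpha D=\sum_{i=1}^d\alpha_iD_{ii}.
$$
\end{notation}

\begin{theorem}\label{thm:rect}
For such $\alpha$ and $\sigma$, let $X$ be the Gaussian block matrix with block sizes $N_1,\dots,N_d$ and normalization $n=N_1+\dots+N_d$. There is exactly one analytic function $\cG:\CC^+\to M_\alpha(\CC)$ that satisfies \eqref{eq:infinity} and
$$
z\cG(z)=I_d+\eta_\alpha(\cG(z))\,\cG(z)\qquad(z\in\CC^+).
$$
If $n\to\infty$ and $N_i/n\to\alpha_i$ for every $i$, then the averaged eigenvalue distribution of $X$ converges weakly to a probability measure with Cauchy transform $\tr_\alpha\cG$.
\end{theorem}

\section{Proof of the Main Theorems}\label{sec:proof}

Throughout, put $c=1+d^3\max|\sigma|$ and $\rho=\sqrt{8c}$. Summing over the entries gives $\|\eta(D)\|\le c\|D\|$, and likewise for $\eta_\alpha$.

\subsection{Proof of Theorem \ref{thm:square}}

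\paragraph{Step 1: the equation near infinity.}
For $|z|>\rho$, consider the map
$$
F_z(D)=z^{-1}\bigl(I_d+\eta(D)D\bigr)
$$
on the ball $\|D\|\le2/\rho$. There $\|F_z(D)\|\le3/(2|z|)$, and $F_z$ has Lipschitz constant at most $4c/\rho^2=1/2$. So $F_z$ has exactly one fixed point $M(z)$ in the ball. The iterates of $F_z$ starting at $0$ are polynomials in $1/z$ and converge uniformly, so $M$ is analytic on $|z|>\rho$. Since $\|M(z)\|\le3/(2|z|)$, we have $zM(z)-I_d=\eta(M(z))M(z)\to0$ as $|z|\to\infty$.

\paragraph{Step 2: the recursion halves the error.}
For a Gaussian block matrix $Y$, let $g(Y)$ be the $d\times d$ corner of $(z-Y)^{-1}$ in the decomposition \eqref{eq:split}. It consists of the $(1,1)$ entries of the blocks of $(z-Y)^{-1}$. Fix $z$ with $\Im z>\rho$, and write $M=M(z)$. We claim that
\begin{equation}\label{eq:claim}
E\|g(X_N)-M\|\longrightarrow0.
\end{equation}
Let $Y_m$ be $X_N$ with the first $m$ rows and columns of every block deleted, and put
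$$
\ee_m=\limsup_{N\to\infty}E\|g(Y_m)-M\|\qquad(m=0,1,2,\dots).
$$
All $\ee_m$ are at most $3/\rho$. Hence \eqref{eq:claim} follows once we show $\ee_m\le\frac12\ee_{m+1}$.

Decompose $Y=Y_m$ as in \eqref{eq:split}, so that $Y'=Y_{m+1}$. The Schur complement formula and the fixed point equation read
$$
g(Y)^{-1}=z-x-V^*(z-Y')^{-1}V,\qquad M^{-1}=z-\eta(M).
$$
Let $\widehat M$ be the matrix of the size of $Y'$ with blocks $M_{kl}I$, and put $T=(z-Y')^{-1}-\widehat M$. Then $T^{(k,l)}_{11}=[g(Y')-M]_{kl}$, and
\begin{equation}\label{eq:rec}
g(Y)-M=g(Y)\Bigl(x+\bigl[V^*\widehat MV-\eta(M)\bigr]+V^*TV\Bigr)M.
\end{equation}
The first two terms in the parentheses tend to $0$ in $L^1$. For $x$ this is clear from \eqref{eq:cov}. For the second term it follows from (c), because $[V^*\widehat MV]_{ij}=\sum_{k,l}M_{kl}\,v_{ki}^*v_{lj}$.

For the third term, let $S$ be a block of $T$. By (b), the law of $S$ is invariant under unitary conjugation. So for a fixed vector $w$, the variable $w^*Sw$ has the law of $|w|^2S_{11}$. For fixed vectors $u,v$, the identities
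$$
u^*Sv=\frac14\sum_{\omega^4=1}\bar\omega\,(u+\omega v)^*S(u+\omega v),\qquad
\frac14\sum_{\omega^4=1}|u+\omega v|^2=|u|^2+|v|^2
$$
therefore give
\begin{equation}\label{eq:polar}
E|u^*Sv|\le(|u|^2+|v|^2)\,E|S_{11}|.
\end{equation}
By (a), $V$ is independent of $T$. We may thus condition on $V$ and apply \eqref{eq:polar} to each term of $[V^*TV]_{ij}=\sum_{k,l}v_{ki}^*T^{(k,l)}v_{lj}$. A column of $V$ has fewer than $n$ entries, so $\sum_kE|v_{ki}|^2\le\max|\sigma|$, and we get
\begin{equation}\label{eq:third}
E\|V^*TV\|\le\sum_{i,j,k,l}E\bigl(|v_{ki}|^2+|v_{lj}|^2\bigr)\,E\bigl|T^{(k,l)}_{11}\bigr|
\le2c\,E\|g(Y')-M\|.
\end{equation}
Finally, $\|g(Y)\|\,\|M\|\le2/\rho^2=1/(4c)$. So \eqref{eq:rec} yields $\ee_m\le\frac12\ee_{m+1}$, which proves \eqref{eq:claim}.

\paragraph{Step 3: the whole half plane.}
As functions of $z\in\CC^+$, the matrices $\cG_N=E\,g(X_N)$ are analytic and bounded by $1/\Im z$. By \eqref{eq:claim} and Vitali's theorem, they converge on $\CC^+$ to an analytic function $\cG$ that equals $M$ for $\Im z>\rho$. By the identity theorem, $\cG$ satisfies \eqref{eq:main} on $\CC^+$, and $\cG=M$ on the connected set $\{z\in\CC^+:|z|>\rho\}$. The latter gives \eqref{eq:infinity}.

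Any other analytic solution of \eqref{eq:infinity} and \eqref{eq:main} lies in the ball of Step 1 for large $|z|$. It equals $M$ there, and so it equals $\cG$ everywhere.

By (b), the diagonal entries within one block of $(z-X_N)^{-1}$ all have the same law. Hence
$$
E\,\tr_n(z-X_N)^{-1}=\tr_d\,\cG_N(z)\longrightarrow\tr_d\,\cG(z)\qquad(z\in\CC^+),
$$
and the continuity theorem completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:rect}}\label{sec:rect}

The hypotheses allow $N_i\ne N_j$ when $\alpha_i=\alpha_j$, so we first equalize these sizes. Put $\tilde N_i=\min\{N_j:\alpha_j=\alpha_i\}$. Let $\tilde X$ consist of the upper left $\tilde N_i\times\tilde N_j$ parts of the blocks of $X$, with the normalization $n$ unchanged. This removes $h=o(n)$ rows and columns. If we pad $\tilde X$ with zeros, it differs from $X$ by a matrix of rank at most $2h$. The two resolvents then differ by a matrix of rank at most $2h$ and norm at most $2/\Im z$. The padding adds $h/z$ to the trace, so
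\begin{equation}\label{eq:trim}
\bigl|\Tr(z-X)^{-1}-\Tr(z-\tilde X)^{-1}\bigr|\le5h/\Im z.
\end{equation}
We now follow the three steps for $\tilde X$.

Step 1 holds without change for $\eta_\alpha$ on the algebra $M_\alpha(\CC)$.

In Step 2, let $\widehat M$ have the blocks $M_{kl}I$ for $\alpha_k=\alpha_l$, and zero blocks otherwise. Since $M\in M_\alpha(\CC)$, we still have $T^{(k,l)}_{11}=[g(Y')-M]_{kl}$, and (c) gives $V^*\widehat MV\to\eta_\alpha(M)$ in $L^1$. If $U_i=U_j$ whenever $\alpha_i=\alpha_j$, then (b) applies to $U=U_1\oplus\dots\oplus U_d$, and $U$ commutes with $\widehat M$. So $UTU^*$ has the law of $T$. For $\alpha_k=\alpha_l$, this gives \eqref{eq:polar} for $S=T^{(k,l)}$ as before. For $\alpha_k\ne\alpha_l$, we can choose $U_k$ and $U_l$ separately. Then $u^*Sv$ has the law of $|u||v|S_{11}$, and \eqref{eq:polar} holds again. The rest of Step 2 is unchanged and gives $E\|g(\tilde X)-M\|\to0$.

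Step 3 gives the existence and uniqueness of $\cG$, and
$$
\frac1nE\,\Tr(z-\tilde X)^{-1}=\sum_{i=1}^d\frac{\tilde N_i}n\,E[g(\tilde X)]_{ii}\longrightarrow\tr_\alpha\cG(z)\qquad(z\in\CC^+).
$$
By \eqref{eq:trim}, $E\,\tr_n(z-X)^{-1}$ has the same limit, and the continuity theorem applies. \qed

\section{Results and Discussion}\label{sec:discussion}

\subsection{The semicircle law}
For $d=1$ and $\sigma=1$, the matrix $V$ is a single vector, and one rotation gives the identity in law
$$
g(Y)\ \overset{\text{law}}{=}\ \frac1{z-x-|V|^2\,g(Y')}.
$$
Since $x\to0$ and $|V|^2\to1$, the limit satisfies $G=1/(z-G)$, the equation of the semicircle law. This recursion is the continued fraction of the tridiagonal model \cite{Tro,DE}. For $d>1$, the vectors $v_{ki}$ cannot in general be rotated to one coordinate axis simultaneously. In \eqref{eq:polar} and \eqref{eq:third} they need not be: after the triangle inequality, each term may use its own rotation.

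\subsection{Comparison with earlier proofs}
Steps 1 and 3 are routine, and every resolvent proof needs something that does their job. The saving lies in the probabilistic part.

\begin{itemize}
\item The moment proof in \cite{ROBS} needs the Wick formula, the genus inequality with its equality case, and a recursion over non-crossing pairings. It then uses a semicircular family to continue $\cG$ to $\CC^+$. The condensed proof given there rests on Voiculescu's limit theorem and on operator-valued cumulants.

\item Integration by parts \cite{HT,Pas} gives an equation that contains the expectation of a product of two random partial traces. To factor it one needs a variance bound. This comes from the Poincar\'e inequality, or from a second identity as in Khorunzhy's argument reported in \cite{Pas}. One must then pass from an approximate solution of the equation to the exact one.

\item The usual Schur complement proof \cite{AGZ,Erd} needs a variance bound for quadratic forms in the resolvent of the minor. It also needs a comparison of the traces of the two resolvents, and the same passage from approximate to exact solutions.
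\end{itemize}

In the proof of Theorem~\ref{thm:square}, the identity \eqref{eq:rec} and the inequality \eqref{eq:polar} do all of this work. The law of large numbers is applied only to inner products of Gaussian columns, which do not involve the resolvent.

The earlier methods reach further in other directions. Ours depends on unitary invariance, so it does not extend as it stands to general non-Gaussian entries. It also does not give the $O(n^{-2})$ error bound of \cite{HT}. Neither is part of Theorems~\ref{thm:square} and~\ref{thm:rect}.

\subsection{Remarks on convergence}
For square blocks, almost sure convergence is deduced in \cite{ROBS} from the strong law for polynomials in independent Gaussian matrices; see also Oraby \cite{Ora}. It follows as well from our recursion, read in $L^4$, and this covers rectangular blocks too.

\begin{proposition}\label{prop:as}
Suppose that the matrices in Theorem~\ref{thm:square} or~\ref{thm:rect}, at most one for each $n$, are defined on a common probability space. Then, with probability one, their empirical eigenvalue distributions converge weakly to the limit stated there.
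\end{proposition}

\begin{proof}
We use the notation of Section~\ref{sec:rect}, which includes square blocks as the case $\alpha_i=1/d$. Fix $z$ with $\Im z>\rho$. Define $\eta_n$ on $M_\alpha(\CC)$ like $\eta_\alpha$, but with the weights $\beta_k=\tilde N_k/n$. Its norm is at most $c$, so Step 1 provides a fixed point $M_n$. We have $M_n\to M$, because
$$
\|M_n-M\|\le\tfrac12\|M_n-M\|+|z|^{-1}\bigl\|(\eta_n(M)-\eta_\alpha(M))M\bigr\|.
$$

Let $m_0=\lceil\log_2n\rceil$. For large $n$ and $m\le m_0$, let $e_m$ be the $L^4$ norm of $\|g(Y_m)-M_n\|$. We use \eqref{eq:rec} with $M_n$ and $\eta_n$. A sum of at most $n$ independent centered variables of $L^4$ norm $O(1/n)$ has $L^4$ norm $O(n^{-1/2})$, as one sees by expanding the fourth power. Hence, for $\alpha_k=\alpha_l$ and uniformly in $m\le m_0$,
$$
\bigl\|v_{ki}^*v_{lj}-\beta_k\,\sigma(i,k;l,j)\bigr\|_{L^4}=O(n^{-1/2}).
$$
So the first two terms in the parentheses of \eqref{eq:rec} are $O(n^{-1/2})$ in $L^4$. Moreover, $\sum_k\bigl\||v_{ki}|^2\bigr\|_{L^4}\le c/d^3$ for large $n$. By Minkowski's inequality and independence, \eqref{eq:polar} and \eqref{eq:third} then hold with $L^4$ norms in place of $L^1$ norms. Thus
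$$
e_m\le\tfrac12e_{m+1}+O(n^{-1/2})\qquad(m<m_0).
$$
Since $e_{m_0}\le3/\rho$, we obtain $e_0=O(n^{-1/2})$.

The diagonal entries within a block of the resolvent have the same law, so
$$
E\Bigl|\frac1n\Tr(z-\tilde X)^{-1}-\sum_{i=1}^d\beta_i[M_n]_{ii}\Bigr|^4\le e_0^4=O(n^{-2}).
$$
By the Borel--Cantelli lemma and \eqref{eq:trim}, $\tr_n(z-X)^{-1}\to\tr_\alpha\cG(z)$ almost surely. With probability one this holds for all $z$ in a countable dense subset of $\{\Im z>\rho\}$. Now apply Vitali's theorem and the continuity theorem to each such realization.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
Adding one row and one column to every block acts on a corner of the resolvent, up to a vanishing error, as the map $D\mapsto(z-\eta(D))^{-1}$, where $\eta$ records the inner products of the new columns. Polarization makes this precise in one inequality. The limit theorems of \cite{ROBS}, for square and for rectangular blocks, then follow from the law of large numbers and elementary complex analysis.

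\begin{thebibliography}{99}

\bibitem{AGZ} G.~W. Anderson, A.~Guionnet and O.~Zeitouni, \emph{An Introduction to Random Matrices}, Cambridge University Press, 2010.

\bibitem{BC} M.~Banna and G.~C\'ebron, Operator-valued matrices with free or exchangeable entries, arXiv:1811.05373.

\bibitem{BL} C.~Bordenave and M.~Lelarge, Resolvent of large random graphs, \emph{Random Structures Algorithms} 37 (2010), 332--352.

\bibitem{BP} J.-P. Bouchaud and M.~Potters, Two short pieces around the Wigner problem, arXiv:1809.02205.

\bibitem{DE} I.~Dumitriu and A.~Edelman, Matrix models for beta ensembles, \emph{J. Math. Phys.} 43 (2002), 5830--5847.

\bibitem{Erd} L.~Erd\H{o}s, The matrix Dyson equation and its applications for random matrices, arXiv:1903.10060.

\bibitem{GH} J.~S. Geronimo and T.~P. Hill, Necessary and sufficient condition that the limit of Stieltjes transforms is a Stieltjes transform, \emph{J. Approx. Theory} 121 (2003), 54--60.

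\bibitem{Gir} V.~L. Girko, \emph{Theory of Stochastic Canonical Equations}, Kluwer, 2001.

\bibitem{HT} U.~Haagerup and S.~Thorbj{\o}rnsen, A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group, \emph{Ann. of Math.} 162 (2005), 711--775.

\bibitem{HRS} J.~W. Helton, R.~Rashidi Far and R.~Speicher, Operator-valued semicircular elements: solving a quadratic matrix equation with positivity constraints, \emph{Int. Math. Res. Not.} (2007), arXiv:math/0703510.

\bibitem{Ora} T.~Oraby, The spectral laws of Hermitian block-matrices with large random blocks, arXiv:0704.2904.

\bibitem{Pas} L.~Pastur, A simple approach to global regime of the random matrix theory, arXiv:math/9904166.

\bibitem{ROBS} R.~Rashidi Far, T.~Oraby, W.~Bryc and R.~Speicher, Spectra of large block matrices, arXiv:cs/0610045.

\bibitem{Shl} D.~Shlyakhtenko, Random Gaussian band matrices and freeness with amalgamation, \emph{Int. Math. Res. Not.} (1996), 1013--1025.

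\bibitem{Spe} R.~Speicher, Combinatorial theory of the free product with amalgamation and operator-valued free probability theory, \emph{Mem. Amer. Math. Soc.} 132 (1998), no.~627.

\bibitem{Tro} H.~F. Trotter, Eigenvalue distributions of large Hermitian matrices; Wigner's semi-circle law and a theorem of Kac, Murdock, and Szeg\H{o}, \emph{Adv. Math.} 54 (1984), 67--82.

\bibitem{Voi} D.~Voiculescu, Limit laws for random matrices and free products, \emph{Invent. Math.} 104 (1991), 201--220.

\end{thebibliography}
\end{document}
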